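# A Kingman bound for networks of multi-server queues, uniform in the servers, the size and the routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study open networks of FCFS multi-server stations with renewal input, general service times and Markovian routing. We prove that the long-run mean number of waiting customers is at most $C\sum_k(1-\rho_k)^{-1}$, where $\rho_k$ is the traffic intensity of station $k$. The constant depends only on a bound for the normalized $p$-th moments of the primitives, for some $p>3$. It is the same for all numbers of servers, numbers of stations, routing matrices and loads. This establishes, in aggregate form, a conjecture of Li and Goldberg. We also show that the station-by-station form of the conjecture is false, and that the aggregate bound fails for $p<3$. The proof combines linear programming duality, product-form comparison networks, and a martingale estimate for the phases of the servers.

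## 1. Introduction.

Open networks of multi-server queues are a standard model of service and computing systems. With Poisson input and exponential service, Jackson [13] showed that each station behaves in steady state like an isolated $M/M/n$ queue. The mean number $\mathbb E[L]$ of waiting customers therefore satisfies
$$\mathbb E[L]\le\sum_k\frac1{1-\rho_k},\tag{1.1}$$
whatever the size of the network, its routing, or its numbers of servers. For general distributions no formula is available, and one asks whether (1.1) survives up to a constant.

For one single-server station, Kingman's bound [14] says that it does. The case of one station with many servers stayed open for decades. Li and Goldberg [15], building on Gamarnik and Goldberg [6], proved a $\frac1{1-\rho}$ bound uniform in the number of servers under $2+\epsilon$ service moments. Hong [12] obtained small constants when mean residual service times are bounded. Li and Goldberg conjectured a network analogue, and suggested that each queue should scale as $\frac1{1-\rho_k}$.

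For networks of single-server stations, Gamarnik and Zeevi [7] and Budhiraja and Lee [3] proved heavy-traffic bounds, and Guang, Chen and Dai [9] treated loads on separated scales. Their constants depend on the network. Comparisons with Jackson's formula are known for Poisson input and special service laws: deterministic ones (Harchol-Balter and Wolfe [11]) and those with increasing likelihood ratio (Righter and Shanthikumar [19]). For tandems of identical single servers, last-passage estimates give linear growth in the number of stations (Martin [17]).

**Why $\sum_k\frac1{1-\rho_k}$?** For exponential networks, (1.1) has the correct order whenever the loads are bounded below and the quantities $n_k(1-\rho_k)^2$ are bounded above [10]. This covers classical heavy traffic, the Halfin–Whitt regime, and networks that mix them.

**Summary of state-of-the-art.** To our knowledge, the published bounds that are uniform in the number of servers concern one station, and those uniform in network size concern single servers with special structure. The two kinds of uniformity interact. Servers with nearly deterministic service times remember their relative phases for a long time, so a burst can be repeated in every service period and circulated by the routing.

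### 1.1. Our contribution.

We prove (1.1), up to a constant depending only on moments, for every open single-class network of multi-server stations. We also show that phase memory defeats the station-by-station bound. Thus a bound on the total is the right form of the conjecture.

### 1.2. Outline of paper.

Section 2 states the results. Section 3 proves the upper bound, Section 4 gives the counterexamples, and Section 5 concludes. The technical appendix, Section 6, contains the analysis of the servers.

## 2. Main Results.

### 2.1. Notation.

There are $J$ stations. Station $k$ has $n_k$ servers, one FCFS queue, and i.i.d. service times distributed as $S_k>0$, with mean $m_k$. Its external input is a stationary renewal process of rate $\alpha_k\ge0$, with gaps distributed as $A_k>0$. After service at $k$, a customer moves to $j$ with probability $P_{kj}$ and otherwise leaves. The matrix $P$ has spectral radius less than one, and all primitives are independent.

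Let $\lambda=\alpha+P^{\mathsf T}\lambda$. We assume $\lambda_k>0$ and $\rho_k=\lambda_km_k/n_k<1$. The network starts empty. We write $Q(t)$ for the number of customers present and $L(t)$ for the number waiting. Our moment assumption is
$$\mathbb E(S_k/m_k)^p\le K\ \text{ for all }k,\qquad \mathbb E(\alpha_kA_k)^p\le K\ \text{ whenever }\alpha_k>0.\tag{2.1}$$

### 2.2. Main results.

**Theorem 1 (Kingman bound for networks).** *For each $p>3$ and $K<\infty$ there is a constant $C=C(p,K)$ such that every network satisfying (2.1) has*
$$\sup_{t\ge0}\mathbb E Q(t)\le\sum_k\lambda_km_k+C\sum_k\frac1{1-\rho_k},\qquad \limsup_{t\to\infty}\frac1t\int_0^t\mathbb EL(s)\,ds\le C\sum_k\frac1{1-\rho_k}.$$
*If $L(t)$ converges in distribution, the second bound also holds for the mean of the limit.*

We record some comments.

- The first sum is the mean number in service, and its coefficient is exactly one. This is essential with many servers, since in the Halfin–Whitt regime it is far larger than the second sum.
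- No density, non-lattice or ergodicity assumption is made. The loads and service rates may lie on any number of different scales.
- Under square-root staffing, $n_k\ge\lambda_km_k+\beta\sqrt{\lambda_km_k}$, the mean number waiting is at most $C\sum_k(1+\sqrt{\lambda_km_k}/\beta)$. This holds for any size and any amount of feedback.

### 2.3. Limits of the main result.

Here "steady state" refers to the usual stationary version of a tandem.

**Theorem 2.**

*(i) For each integer $b\ge6$ there is a three-station tandem whose last station has one server, load $1/2$, and steady-state mean number waiting at least $b/2000$. For every $p$, these tandems satisfy (2.1) with $K$ independent of $b$.*

*(ii) For each $p\in[2,3)$ there are tandems satisfying (2.1) with a common $K$ for which the steady-state mean number waiting, divided by $\sum_k(1-\rho_k)^{-1}$, is unbounded.*

## 3. Proof of our main result: Theorem 1.

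### 3.1. High-level outline.

1. Slow the network, separating the competition for servers from the movement of customers.
2. Write the population as a linear functional of the primitives, with random dual weights.
3. Bound Poisson noise against arbitrary dual weights, using product-form networks.
4. Bound the noise in routes and transit times.
5. Bound the noise in the external arrivals.
6. Bound the noise in server availability, uniformly in the number of servers.
7. Add the bounds.

Step 1 uses the monotonicity of Jackson-type networks [1], and slowing a network was proposed in [15]. Step 2 is complementarity for flow networks, in the spirit of [5]. Step 3 adapts the use of Burke's theorem in last-passage percolation [2, 18] and Gelenbe's negative customers [8]. Step 6 uses a value function in the manner of Burkholder.

Throughout, $C$ denotes constants depending only on $p$ and $K$. Put $\varepsilon_k=\min(1-\rho_k,\frac12)$ and $\Theta=\sum_k1/\varepsilon_k$. Then $J\le\Theta\le2\sum_k(1-\rho_k)^{-1}$.

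### 3.2. Proof of Theorem 1.

#### Step 1: Slow the network.

Give the $m$-th customer to start service at $k$ the mark $(S_{k,m},R_{k,m})$, consisting of its service time and its destination. Destination $0$ means exit. We replace station $k$ by a *gate* $k$ followed by a *dispatcher* $k'$, and call these $2J$ objects *nodes*. Set $\lambda_{k'}=\lambda_k$, $\varepsilon_{k'}=\varepsilon_k$ and $\alpha_{k'}=0$.

**The gate.** Drop the index $k$. Multiply the service time by $(1-\varepsilon)/\rho\ge1$. When discussing this gate, take the resulting mean as the unit of time, so that $n=\lambda/(1-\varepsilon)\le2\lambda$. With a constant $B\ge1$ fixed in Section 6.2, let
$$q=\lceil B/\varepsilon\rceil,\qquad h=\frac q{4n},\qquad h_0=\frac h{\lceil 8h/\varepsilon\rceil},\qquad \ell=h\lceil1/h\rceil,\qquad N=n\ell .$$
Positive multiples of $h_0$ are *sites*. The intervals $(ih,(i+1)h]$ are *frames*, and the intervals $(w\ell,(w+1)\ell]$ are *windows*. Note that $\ell\ge1$ and $N\ge q/4$, and that either $\ell\le2$ or $N=q/4$.

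Let $\hat S$ be the multiplied service time rounded up to a multiple of $h_0$. Its tail is $\bar F(x)=\mathbb P(\hat S>x)$ and its mean is $\hat m\in[1,1+\varepsilon/8]$.

The gate owns $n$ tokens. At each site it recovers the tokens then due, and passes waiting customers until

- (a) nobody is waiting, or
- (b) no token is free, or
- (c) $q$ customers have passed in the current frame.

The first condition that applies is the *type* of the site. The $m$-th customer passed removes a token for time $\hat S_m$ and goes at once to the dispatcher. A window contains at most $4N$ passes.

**The dispatcher.** This is a FCFS queue with a Poisson clock of rate $(2+\varepsilon_k/8)\lambda_k$. At each ring its first customer, if any, is dispatched, unless the ring is *vetoed* under the rule given in Step 4. The $m$-th customer dispatched reaches $R_{k,m}$ after the transit time $D_{k,m}=S_{k,m}+1/\lambda_k$.

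We translate time so that, in both networks, input is switched on only after every gate's first window has ended. Let $\hat Q(t)$ be the population of the slowed network, including customers in transit.

**Lemma 1.** $Q(t)\le\hat Q(t)$.

*Proof.* Let $a_k,b_k,c_k$ count arrivals, starts and completions in the original network, so that $b_k=\min(a_k,c_k+n_k)$. In the slowed network let $\hat a_k$ and $\hat b_k$ count arrivals and passes. Let $\hat c_k(s)$ count those $m$ whose pass time plus $S_{k,m}$ is at most $s$. Then $\hat b_k\le\min(\hat a_k,\hat c_k+n_k)$.

Suppose $\hat b\le b$ before time $s$. Service times are positive and the marks agree, so $\hat c(s)\le c(s)$ and $\hat a(s)\le a(s)$. Hence $\hat b(s)\le b(s)$. By induction over event times, every exit occurs no earlier in the slowed network. ∎

#### Step 2: Write the population in dual form.

Fix $t$. Consider nondecreasing functions $H_v:[0,\infty)\to[0,1]$, one for each node, all equal to $1$ after $t$. Put $H_0=\mathbf 1_{(t,\infty)}$ and
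$$\mathcal T_kH=H_{k'},\qquad \mathcal T_{k'}H(s)=\mathbb E\,H_{R_k}(s+D_k),\qquad g_v=(H_v-\mathcal T_vH)\mathbf 1_{[0,t]},$$
where the expectation is over a fresh mark only. Call $H$ *admissible* if every $g_v\ge0$. Each $g_v$ has total variation at most $4$. Time integrals without limits are over $[0,t]$. Define
$$\mathcal G=\sum_v\varepsilon_v\lambda_v\int g_v,\qquad\Lambda=\sum_k\lambda_km_k+J,\qquad I=\sum_k\lambda_k\mathbb E\int_0^{D_k}H_{R_k}(s)\,ds\ge0,$$
the last expectation again being over a fresh mark. Since $\int_0^tH_j(s+D)\,ds=\int_0^tH_j+D-\int_0^DH_j$, the traffic equations give
$$\sum_v\alpha_v\int H_v+I=\Lambda+\sum_v\lambda_v\int g_v.\tag{3.1}$$

We now build a particular $H$ from the trajectory, working backward from $t$. Transit times are bounded below, so the recursion is well founded.

At a dispatcher, let $H_{k'}(s)=\mathcal T_{k'}H(\tau)$, where $\tau$ is the first ring in $[s,t]$ that finds it empty. If there is no such ring, let $H_{k'}(s)=1$. Then $g_{k'}\ge0$, with equality at rings that find the dispatcher empty.

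At a gate, $H_k$ is left-continuous, constant between sites, and equal to $1$ after the last site in $[0,t]$. We also define multipliers $\kappa_u,\gamma_u$ at sites $u$, vanishing after $t$, and put
$$g^\kappa(s)=\sum_{u\ge s}\bar F(u-s)\kappa_u,\qquad g^\gamma(s)=\sum_{u\ge s,\ u\text{ in the frame of }s}\gamma_u .$$
At a site $s\le t$, provisionally set $\kappa_s=\gamma_s=0$ and $H_k(s)=H_k(s+)$, and compute
$$\Delta_s=H_k(s+)-H_{k'}(s)-g^\kappa(s)-g^\gamma(s).$$
For type (a), lower $H_k(s)$ by $\Delta_s$. For type (b), set $\kappa_s=\Delta_s$. For type (c), set $\gamma_s=\Delta_s$. In every case
$$g_k(s)=g^\kappa(s)+g^\gamma(s).\tag{3.2}$$
We have $\Delta_s\ge0$. This is clear at the last site. At earlier ones, (3.2) holds at the next site, and each subtracted term is at most its value there. Between sites, $g_k$ is at least its value at the next site. So $H$ is admissible.

**Lemma 2.** *With sums over events at times $\tau\le t$,*
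$$\hat Q(t)=\sum_{\rm arrivals}H_k(\tau)-\sum_{\rm passes}g_k(\tau)+\sum_{\rm dispatches}\big[H_R(\tau+D)-H_{k'}(\tau)\big].$$
*Here "arrivals" means external arrivals.*

*Proof.* No site of type (a) lies between a customer's arrival at a gate (included) and its pass (excluded). No ring finds a dispatcher empty during a customer's stay there. So $H_v$ is constant along each stay, and equals $1$ along a stay unfinished at $t$. The terms belonging to one customer therefore telescope to $1$ if it is present at $t$, and to $0$ otherwise. ∎

#### Step 3: Bound Poisson noise.

We use two auxiliary networks with the same nodes and the same laws of routes and transit times. Fix $a>0$.

In the *customer network*, external arrivals are Poisson with rates $a\alpha_v$. Node $v$ has a clock of rate $(a+e_v)\lambda_v$, where $e_v>0$. Each ring moves on one customer, if one is present.

In the *hole network*, node $v$ holds a stock $y_v\ge0$. At rate $a\sigma_v\lambda_v$, where $0<\sigma_v<1$, the stock rises by one and a hole leaves $v$. External holes arrive at rates $a\alpha_v$, and holes travel as customers do. A hole reaching a positive stock reduces it by one and disappears. A hole reaching an empty node leaves it at once.

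**Lemma 3.** *Both networks have a stationary law in which the node contents are independent and geometric, with means $a/e_v$ and $\sigma_v/(1-\sigma_v)$ respectively. Independently, the units in transit are distributed as in infinite-server queues with Poisson input rates $a\lambda_k$.*

The proof is in Section 6.1. The point of the next lemma is that $H$ may depend on the noise in any way. A tilde denotes a compensated Poisson measure.

**Lemma 4.** *Let $p'>3$ and $c\in(0,1)$. Let $\Pi_v,\Pi_v'$ be independent Poisson measures on $(0,t]\times\mathbb R$ with intensities $ds\,\nu_v(dx)$ and $ds\,\nu'_v(dx)$, where*
$$\int(1+|x|^{p'})\,d\nu_v\le C_1\lambda_v,\qquad\int(1+|x|^{p'})\,d\nu'_v\le C_1\alpha_v.$$
*Then every random admissible $H$ on the same probability space satisfies*
$$\mathbb E\sum_v\Big[\int xg_v(s)\,d\tilde\Pi_v+\int xH_v(s)\,d\tilde\Pi'_v\Big]\le c\,\mathbb E\mathcal G+C(p',C_1,c)\,\Theta .$$

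*Proof.* First let $\Pi_v,\Pi'_v$ be ordinary Poisson processes of rates $r\lambda_v$ and $r\alpha_v$. Put $X=\sum_v[\int g_v\,d\tilde\Pi_v-\int H_v\,d\tilde\Pi_v']$. We claim that for all $z>0$ and $e_v>0$,
$$|\mathbb EX|\le\sum_ve_v\lambda_v\mathbb E\int g_v+\sum_v\Big(\frac rz+\frac{r+z}{e_v}\Big).\tag{3.3}$$
We run the auxiliary networks from their stationary laws. All their randomness, apart from $\Pi$ and $\Pi'$, is independent of $(H,\Pi,\Pi')$, on which we condition.

Take the customer network with $a=r$. Use $\Pi'$ as its input and $\Pi_v$ as part of the clock at $v$. Telescope as in Lemma 2. Each stay now contributes a nonnegative amount, because $H$ is nondecreasing. Thus
$$\text{population at }t\ \ge\sum_{\text{initially in transit}}H+\sum_{\rm arrivals}H+\sum_{\rm moves}(H_{\rm to}-H_{\rm from}),\tag{3.4}$$
with $H$ evaluated at the relevant arrival or departure. The first sum has conditional mean $aI$. A ring at $(v,s)$ contributes at least $-g_v(s)$ in conditional mean. The left side has mean $a\Lambda+\sum_vr/e_v$. Applying (3.1) bounds $-\mathbb EX$ as in (3.3).

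Next take the hole network with $a=r+z$ and $1-\sigma_v=\min(z,e_v)/a$. Since $a\sigma_v\ge r$, we can use $\Pi_v$ for part of the stock increases and $\Pi'_v$ for part of the external holes. Summation by parts gives $\sum_vy_v(t)\ge\sum_v\int H_v\,dy_v$. Subtract from both sides the number of holes in transit at $t$.

On the right, each hole is now charged the value of $H$ at its absorption, exit or pending arrival. Passing an empty node $v$ at time $s$ lowers this charge by $g_v(s)\ge0$ in conditional mean. So, in conditional mean, a stock increase and its hole contribute at least $g_v(s)$. An external hole contributes at least $-H_v(s)$, and the initial holes contribute at least $-aI$. The mean number in transit is $a\Lambda$, so (3.1) gives
$$\mathbb EX\le\sum_v\frac{\sigma_v}{1-\sigma_v}+\sum_va(1-\sigma_v)\lambda_v\mathbb E\int g_v .$$
This proves (3.3).

In the general case, let $b=2^i$ be the least power of two that is at least $\max(1,|x|)$. Replace the size $x$ by $b\,\mathrm{sign}(x)$ with probability $|x|/b$, and otherwise delete the point. Then add independent points so that each size $\pm b$ occurs at rates exactly $r\lambda_v$ and $r\alpha_v$, where $r=2^{p'}C_1b^{-p'}$. Neither operation changes the expectation to be bounded.

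Choose $\omega_b$ proportional to $b^{-(p'-3)/3}$ with $\sum_b\omega_b=c/2$. For each $b$ apply (3.3) twice, once for each sign, with $e_v=\omega_b\varepsilon_v/b$ and $z=\omega_b^2/b^2$. Multiplying by $b$ and summing gives the bound
$$c\,\mathbb E\mathcal G+2\sum_b\sum_v\Big(\frac{b^3r}{\omega_b^2}+\frac{b^2r/\omega_b+\omega_b}{\varepsilon_v}\Big).$$
The series in $b$ converge because $p'>3$. ∎

**Lemma 5.** *At each node, divide $\mathbb R$ into blocks of equal length, each carrying the same number of centered random variables $\xi_{w,l}$. Suppose these are identically distributed within each node and all independent. Suppose their number per unit time, multiplied by $\mathbb E(1+|\xi|^{p'})$, is at most $C_1\lambda_v$. Let $\bar g_{v,w}$ be the average of $g_v$ over block $w$, and let $(c_i)$ be a probability distribution on $\mathbb Z$. Then*
$$\mathbb E\sum_v\sum_{w,l}\xi_{v,w,l}\sum_ic_i\bar g_{v,w+i}\le c\,\mathbb E\mathcal G+C(p',C_1,c)\,\Theta.$$
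*The same holds with $H_v\mathbf 1_{[0,t]}$ and $\alpha_v$ in place of $g_v$ and $\lambda_v$.*

*Proof.* Replace each variable by a Poisson(1) number of copies, the first being the variable itself and the others independent. Place each copy uniformly in block $w+i$, with $i$ drawn from $(c_i)$. This produces Poisson measures as in Lemma 4, whose integrals have zero compensator. Given the original variables and $H$, the mean of these integrals is $1-e^{-1}$ times the displayed sum. ∎

#### Step 4: Bound the noise in routes and transit times.

We run a stationary *shadow* network alongside the slowed one. It is a customer network with $a=2$ and $e_v=\varepsilon_v/8$, and it shares the dispatchers' clocks. Write $\Xi_v$ for its clocks and $\Xi_v'$ for its external arrivals.

The *data* consist of the original primitives together with $\Xi$ and $\Xi'$. The shadow's initial state and any further marks and coins are *hidden*, and independent of the data. Let $\pi_v(\tau)$ be the probability, over the hidden randomness alone, that shadow node $v$ is nonempty just before $\tau$. Proceed ring by ring, as follows.

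- Veto a ring of dispatcher $k'$ if $\pi_{k'}(\tau)<\frac12$. A veto affects only the slowed network.
- If a real customer and a shadow customer are dispatched at the same ring, give the shadow customer the real customer's mark with probability $1/(2\pi_{k'}(\tau))$.
- In all other cases, give a dispatched shadow customer a fresh hidden mark.

The slowed network and $H$ are then functions of the data.

The shadow has the law of the customer network. Indeed, the mark $(S_{k,m},R_{k,m})$ can affect only later passes at gate $k$ before it is dispatched, and those customers queue behind the $m$-th. So the time and place of the next dispatch are determined by the clocks, the external arrivals and the marks already dispatched. Each dispatched mark is therefore fresh.

**Lemma 6.**
$$\mathbb E\sum_{\rm dispatches}\big[H_R(\tau+D)-H_{k'}(\tau)\big]\le\sum_k\lambda_k\mathbb E\Big[\frac{\varepsilon_k}4\int g_k-\Big(2-\frac{\varepsilon_k}8\Big)\int g_{k'}\Big]+\frac18\mathbb E\mathcal G+C\Theta .$$

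*Proof.* Apply (3.4) to the shadow, conditionally on the data. A real mark is copied with conditional probability exactly $\frac12$. So the conditional mean $\mathcal N$ of the shadow population satisfies
$$\mathcal N\ge2I+\sum_v\int H_v\,d\Xi_v'-\sum_v\int\pi_vg_v\,d\Xi_v+\frac12\sum_{\rm dispatches}\big[H_R(\tau+D)-\mathcal T_{k'}H(\tau)\big].$$
Since $g_{k'}$ vanishes at rings that find the dispatcher empty,
$$\sum_{\rm dispatches}g_{k'}(\tau)\ge\sum_k\int\mathbf 1\{\pi_{k'}\ge\tfrac12\}\,g_{k'}\,d\Xi_{k'} .$$
Moreover $2\pi-\mathbf 1\{\pi\ge\frac12\}\le1$ for $\pi\in[0,1]$. The sum in the lemma is thus at most
$$2\Big(\mathcal N-2I-\sum_v\int H_v\,d\Xi'_v\Big)+2\sum_k\int g_k\,d\Xi_k+\sum_k\int g_{k'}\,d\Xi_{k'} .$$
Here $\mathbb E\mathcal N=2\Lambda+32\Theta$. Subtract the compensators, simplify them by (3.1), and apply Lemma 4 to the remainder. ∎

#### Step 5: Bound the external arrivals.

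**Lemma 7.** $\displaystyle\mathbb E\sum_{\rm arrivals}H_k(\tau)\le\Lambda+\sum_v\lambda_v\mathbb E\int g_v+\frac18\mathbb E\mathcal G+C\Theta$.

*Proof.* Fix a source of rate $\alpha>0$ and extend it back to time $0$, which only increases the sum. Use the blocks $[i/\alpha,(i+1)/\alpha)$, and let block $i_t$ contain $t$. Let block $i$ have $\nu_i$ arrivals, followed by gaps $A_{i,1},\dots,A_{i,\nu_i}$. Let $r_i$ be the time from $i/\alpha$ to the next arrival. With $d_i=\sum_{l\le\nu_i}(1-\alpha A_{i,l})$, we have
$$\nu_i=1+d_i+\alpha(r_{i+1}-r_i).$$
Let $\bar H_i$ be the block averages of $H_k$. Monotonicity and summation by parts give
$$\sum_{\text{arrivals at }k}H_k(\tau)\le\sum_{i=0}^{i_t}\nu_i\bar H_{i+1}\le\alpha\int H_k+2+\alpha r_{i_t+1}+\sum_{i=0}^{i_t}d_i\bar H_{i+1}.$$
By stationarity, $\mathbb E\,\alpha r_{i_t+1}\le C$.

Generate the gaps of each block from a separate i.i.d. stack. Let $\xi_i$ be the sum of $1-\alpha A_{i,l}$ up to the first $l$ for which $A_{i,1}+\dots+A_{i,l}\ge1/\alpha$. This index is at least $\nu_i$. It has exponential tails depending only on $K$, since $\mathbb P(\alpha A>\frac12)\ge1/(4K)$. By Wald's identity, the $\xi_i$ are i.i.d. and centered, $\mathbb E|\xi_i|^p\le C$, and $\xi_i$ has conditional mean $d_i$ given the data.

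Replacing $H_k$ by $H_k\mathbf 1_{[0,t]}$ changes at most two terms, at expected cost $C$. Add independent variables for the negative blocks. Then Lemma 5, applied to all sources together, and (3.1) finish the proof. ∎

#### Step 6: Bound the gates.

The next lemma supplies the uniformity in the numbers of servers. It is proved in Sections 6.2 and 6.3.

**Lemma 8.**
$$-\mathbb E\sum_{\rm passes}g_k(\tau)\le-\sum_k\Big(1+\frac{3\varepsilon_k}4\Big)\lambda_k\mathbb E\int g_k+\frac18\mathbb E\mathcal G+C\Theta .$$

#### Step 7: Add the bounds.

Insert Lemmas 6–8 into Lemma 2. Apart from the three terms $\frac18\mathbb E\mathcal G$, the coefficient of $\lambda_v\mathbb E\int g_v$ is $-\varepsilon_v/2$ at a gate and $-1+\varepsilon_v/8$ at a dispatcher. Hence
$$\mathbb E\hat Q(t)\le\Lambda+C\Theta-\tfrac18\mathbb E\mathcal G\le\sum_k\lambda_km_k+C\Theta .$$
Lemma 1 gives the first assertion of Theorem 1.

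Let $\bar c_k(t)$ be the mean number of completions at $k$ in the original network. The mean number of arrivals at $k$ is $\alpha_kt+\sum_jP_{jk}\bar c_j(t)$, and it differs from $\bar c_k(t)$ by at most $\mathbb EQ(t)$. So $\bar c_k(t)/t\to\lambda_k$.

For each $u$, the mean total busy time at $k$ by time $t$ is at least $\bar c_k(t-u)\,\mathbb E\min(S_k,u)$, by Wald's identity for the services started by $t-u$. Letting $t\to\infty$ and then $u\to\infty$, the time-average mean number in service has lower limit at least $\sum_k\lambda_km_k$. Subtracting gives the second assertion, and Fatou's lemma gives the third. ∎

## 4. Proof of Theorem 2.

In both parts, customer $m\in\mathbb Z$ arrives at time $m$, up to a common uniform shift.

**(i)** Let $\delta=2^{-b}$. Station 1 has one server, with service times $\frac14+b\iota_m$, where the $\iota_m$ are independent Bernoulli($\delta$). Call a customer *long* if $\iota_m=1$. Station 2 has $n=2b$ servers and constant service time $n(1-4b\delta)$. Station 3 has one server and constant service time $\frac12$. All normalized moments are bounded uniformly in $b$.

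At station 2, customer $m$ follows customer $m-n$ on the same server. It starts there at time $m+\frac14+V_m$, where
$$V_m=\max_{r\ge0,\ j\le m-rn}\Big[b\sum_{i=j}^{m-rn}\iota_i-\tfrac34(m-rn-j)-4b\delta nr\Big].$$
For every $k\ge1$, its wait at station 3 is at least $V_{m-k}-V_m-k/2$.

Consider the following two independent events.

- Among the last $1/\delta$ customers up to $m$, exactly one is long. Its index is $m-k-rn$, with $b/2\le k\le b$ and $0\le rn\le1/(16\delta)$.
- For every $l\ge1$, the $l$ customers preceding that group include at most $4\delta l$ long ones.

There are at least $1/(64\delta)$ allowed indices, so the first event has probability at least $1/(64e)$. The second has probability at least $3/4$, by the maximal inequality for averages.

Suppose both occur. Since $4b\delta\le\frac34$, the penalty in each term of $V_m$ is at least $4b\delta(m-j)$. So terms with $j\le m-1/\delta$ are negative. Each remaining term is at most $b-\frac34k-4b\delta nr$, which is nonnegative. On the other hand, $V_{m-k}\ge b-4b\delta nr$.

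The wait is therefore at least $k/4\ge b/8$. Its mean is at least $3b/(2048e)>b/2000$, and Little's law concludes.

**(ii)** Let $b=J^{2/(p-1)}$. Take $J$ single-server stations with independent service times $\frac14+b\iota$, where $\iota$ is Bernoulli($b^{-p}$). Follow them by one server with constant service time $1-1/J$. For large $J$, (2.1) holds with fixed $K$, and $\sum_k(1-\rho_k)^{-1}\le3J$.

If customer $j\le m$ has a long service anywhere, the sojourn time of $m$ is at least $b-(m-j)/J$. With probability at least $1-e^{-1/2}$, this happens for some $j$ with $m-j\le bJ/2$. So the mean population is at least $(1-e^{-1/2})b/2$. At most $J+1$ customers are in service, and $b/J\to\infty$ when $p<3$. ∎

## 5. Conclusion and future research directions.

We have shown that inequality (1.1) holds up to a constant for general distributions, uniformly over multi-server networks. Several questions remain.

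- We have not computed $C$, and our proof would give a large value. A small constant for Poisson input would be useful.
- The case $p=3$ is open.
- Theorem 1 concerns means. Tail bounds for $L$ with the same uniformity would complete the analogy with [15].
- Step 1 needs Markovian routing. We do not know whether a similar bound holds for FCFS networks with fixed customer routes.

## 6. Technical Appendix.

### 6.1. Proof of Lemma 3.

Suppose a node has its stated geometric content and an independent Poisson input of rate $a\lambda_v$. We claim that its output over an interval is Poisson of the same rate and independent of its final content.

For a customer node this is Burke's theorem. For a hole node, the stock is an $M/M/1$ queue whose service clock is the incoming hole stream. The output consists of that queue's arrivals and unused rings. Time reversal turns these into the service clock of the reversed queue, which proves the claim (compare [18]). Applying the claim twice gives it for a gate followed by its dispatcher.

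Now take a time step shorter than $\min_k1/\lambda_k$. The inputs to the gates come from outside and from units initially in transit. They are independent Poisson streams of rates $a\lambda_k$. At the end of the step, the units in transit are the unexpired initial ones and the independently marked outputs. They form a Poisson field with the original law, independent of the contents. Iterate. ∎

### 6.2. Proof of Lemma 8.

Fix a gate and write $g=g_k$. Choose $\eta>0$ with $3+3\eta<p$. Until $B$ is chosen, constants do not depend on it. Let $\tau_j$ and $\hat S_j$ be the successive pass times and token times, continuing after $t$. At sites $u$ put
$$M_j(u)=\mathbf 1\{\tau_j\le u\}\big(\mathbf 1\{\tau_j+\hat S_j>u\}-\bar F(u-\tau_j)\big).$$

**Reduction to token noise.** If $\kappa_u>0$, all $n$ tokens are out. If $\gamma_u>0$, the quota $q$ has been used. So (3.2) gives
$$\sum_jg(\tau_j)=n\sum\kappa_u+q\sum\gamma_u-\sum_{j,u}M_j(u)\kappa_u.$$
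Also $\int g\le h_0\sum_{\rm sites}g+2h_0\le\hat m\sum\kappa_u+h\sum\gamma_u+2h_0$. Therefore
$$-\sum_jg(\tau_j)\le-\frac n{\hat m}\int g-\frac{3q}4\sum\gamma_u+\frac q2+\sum_{j,u}M_j(u)\kappa_u.\tag{6.1}$$

Let $\bar g_w$ be the average of $g$ over window $w$, and put
$$\tilde g_w=\sum_{i\ge0}(1+i)^{-1-\eta}(\bar g_{w+i}+\bar g_{w+i-1}).$$
Then $\sum_w\tilde g_w\le C\ell^{-1}\int g$ and $\sum_w|\tilde g_{w+1}-\tilde g_w|\le C$. Summing $g\ge g^\kappa$ over two consecutive windows, and using $\mathbb E\min(\hat S,1)\ge1/C$, gives
$$\sum_{u\text{ in window }w}\kappa_u\le C\ell(\bar g_w+\bar g_{w-1})\tag{6.2}$$
for every window but the first. The first window contains no passes.

**A norm for the noise.** Let $T=\lceil B^{3/2}/(N\varepsilon^2)\rceil$, and consider $T$ consecutive windows, numbered $1,\dots,T$. A *schedule* chooses sites $\tau_1\le\tau_2\le\cdots$ in these windows, at most $q$ per frame. Each choice, or the decision to stop, may depend on earlier marks and is followed by a fresh mark $\hat S_j$.

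Let $U$ be the renewal function of $\hat S$, including the renewal at $0$ and vanishing on negative arguments. Let $F$ be the law of $\hat S$. For a schedule, define
$$W(s)=\sum_j\Big[\int U(s-\tau_j-x)F(dx)-U(s-\tau_j-\hat S_j)\Big].$$
The renewal equation gives $\sum_jM_j=W-F*W$. Let $M^{(w)}$ be the sum of the $M_j$ with $\tau_j$ in the first $w$ windows. With $\omega_1=1$ and $\omega_i=\ell\,i^{1+\eta}$ for $i\ge2$, put
$$Y_w=\sup_{i\ge1}\ \omega_i\max_{u\text{ in window }w+i}|M^{(w)}(u)|,\qquad Z_w=\max_{s\text{ in windows }\le w}|W(s)|+\Big(\max_{w'\le w}Y_{w'}-C_0q\Big)^+ .$$
The variable $Z_w$ is determined by the first $w$ windows and is nondecreasing in $w$.

**Lemma 9.** *There are constants $C_0$ and $C$, independent of $B$, such that every schedule has $\mathbb EZ_T\le C\sqrt{TN}$.*

Lorden's inequality [16] states that $0\le U(x)-x/\hat m\le\mathbb E\hat S^2/\hat m^2$ for $x\ge0$. Combined with the subadditivity of $U$, it shows that changing one mark from $x$ to $x'$ changes $W$ by at most $C(1+x+x')$. The change affects a term of $Y_w$ with $i\ge2$ only if $\max(x,x')\ge(i-1)\ell$. So, with the other marks and all times fixed, $Z_T$ changes by at most $\psi(x)+\psi(x')$, where $\psi(x)=C(1+x^{1+\eta})$.

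**Cycles.** Given a partial history, let $V$ be the supremum of the conditional mean of $Z_T$ over all continuations of the schedule. Let $f_i$ be its value after $i$ windows of the actual passes, so that $f_i\ge Z_i$. By Lemma 9, the deterministic value $f_0$ is at most $C\sqrt{TN}$.

Let $d_j$ be the value of $V$ just after $\hat S_j$ is revealed, minus its average over $\hat S_j$. Committing to a next site, or letting time pass, cannot increase the supremum. Hence
$$f_i-f_{i-1}\le\sum_{\tau_j\text{ in window }i}d_j.\tag{6.3}$$
The same continuations are available for every value of $\hat S_j$. So, as a function of $\hat S_j$, $d_j$ is centered and satisfies $|d_j(x)-d_j(x')|\le\psi(x)+\psi(x')$.

Set $\theta=q/8$. If $T\ge2$, then $TN\le2B^{3/2}/\varepsilon^2$, so $f_0\le\theta/2$ once $B$ is large. Starting with the gate's second window, divide time into *cycles*. A cycle ends after its $e$-th window, where $e$ is the first index with $f_e>\theta$ or $e=T$. The next cycle starts with an empty history.

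**The cost of one cycle.** Number the cycle's windows $1,\dots,e$, and let $M=M^{(e)}$. Let $s_0$ be the last site before window $e$, and let $W^0=W\mathbf 1_{\{s\le s_0\}}$. Then $|W^0|\le\theta$, and $W^0=0$ if $e=1$.

Since $\kappa_s-\sum_xF\{x\}\kappa_{s+x}=g^\kappa(s)-g^\kappa(s+h_0)$, we have
$$\sum_{u\le s_0}M(u)\kappa_u=\sum_sW^0(s)\big(g^\kappa(s)-g^\kappa(s+h_0)\big)+\sum_{u>s_0}(F*W^0)(u)\,\kappa_u .$$
The last sum is at most $\theta g^\kappa(s_0+h_0)$. This is at most $\theta$ times the sum of $\bar g_e$ and the oscillation of $g$ on window $e$. By (3.2), the total variation of $g^\kappa$ over the sites is at most $4+2\sum\gamma_u$. Summed over all cycles, these terms therefore contribute at most
$$Cq+\frac q4\sum\gamma_u+q\sum_{\rm cycles}\tilde g_e.\tag{6.4}$$

For $u>s_0$ we use (6.2). On windows $e$ and $e+1$ we have $M\le\min(n,2Z_e+C_0q)$, the first bound holding because only $n$ tokens exist. Either $\ell\le2$ or $n\ell=q/4$, so $\ell M\le C(Z_e+q)$ there. On window $e+i$ with $i\ge2$, we have $\ell M\le(Z_e+C_0q)\,i^{-1-\eta}$. Thus
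$$\sum_{u>s_0}M(u)\kappa_u\le C(f_e+q)\,\tilde g_e.\tag{6.5}$$

**Charging the cost to a martingale.** If $e<T$, then $f_e>\theta\ge2f_0$. So in all cases
$$f_e+q\le18(f_e-f_0)+(18f_0+q)\mathbf 1\{e=T\}.$$
For $1\le i<e$ we have $|f_i-f_0|\le\theta$. Summation by parts and (6.3) give
$$(f_e-f_0)\tilde g_e\le\sum_{j\text{ in the cycle}}d_j\tilde g_{w(j)}+\theta\sum_{i<e}|\tilde g_{i+1}-\tilde g_i|,$$
where $w(j)$ is the window containing $\tau_j$.

For a cycle with $e=T$, bound $\tilde g_e$ by the average of $\tilde g$ over the cycle plus its variation over the cycle. The variation occurs only if $T\ge2$, and then its coefficient $18f_0+q$ is at most $3q$. After summing over cycles, the averages contribute at most
$$C\,\frac{\sqrt{TN}+q}{TN}\,n\int g\ \le\ C\big(B^{-3/4}+2B^{-1/2}\big)\,\varepsilon n\int g .$$
Fix $B$ so large that the total contribution of these averages to (6.4) and (6.5) is at most $\frac18\varepsilon n\int g$.

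Combine these estimates with (6.1). We use $n/\hat m\ge(1-\varepsilon/8)n$ and $(1-\varepsilon/4)n\ge(1+3\varepsilon/4)\lambda$ to obtain
$$-\sum_jg(\tau_j)\le-\Big(1+\frac{3\varepsilon}4\Big)\lambda\int g+\frac C\varepsilon+C'\sum_jd_j\tilde g_{w(j)},\tag{6.6}$$
where $C'$ is a fixed constant depending only on $p$ and $K$.

**Symmetrization.** Draw an independent copy $\hat S_j'$ of each mark and put $\Psi_j=\psi(\hat S_j)+\psi(\hat S'_j)$. Let $\xi_j=\pm\Psi_j$, with the sign chosen so that its conditional mean is $d_j(\hat S_j)-d_j(\hat S_j')$. Given the data, $\xi_j$ has mean $d_j$.

Given the past before $\hat S_j$ is revealed, exchanging the two copies shows that $\xi_j$ is $\Psi_j$ times an independent fair sign. Its conditional law is therefore fixed, and it has a bounded moment of order $p/(1+\eta)>3$.

Reveal the passes of all gates in chronological order, and complete each window to $4N$ variables with independent copies. The resulting array is independent. At each gate it has $4n\le8\lambda$ variables per unit time. Since $\tilde g_w$ is a constant multiple of an average of the $\bar g_{w+i}$, Lemma 5 bounds the expected sum over gates of the last term in (6.6) by $\frac18\mathbb E\mathcal G+C\Theta$. ∎

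### 6.3. Proof of Lemma 9.

We use the Burkholder–Rosenthal inequality [4] in the following form. If a martingale starting at zero has increments bounded by $C$ and predictable variation at most $v$, then its $L^r$ norm is at most $C_r(\sqrt v+1)$.

Write $U(x)=x^+/\hat m+\zeta(x)$, so that $0\le\zeta\le C$. Correspondingly, write $W=W^{\rm lin}+W^\zeta$. A schedule has at most $4TN$ passes.

**The linear part.** We have
$$\hat mW^{\rm lin}(s)=\int_0^\infty\sum_{\tau_j<s-x}\big(\mathbf 1\{\hat S_j>x\}-\bar F(x)\big)\,dx.$$
For each $x$, Doob's inequality bounds the $L^2$ norm of the largest partial sum by $4\sqrt{TN\bar F(x)}$. Integrating gives $\mathbb E\max|W^{\rm lin}|\le C\sqrt{TN}$.

**The oscillating part.** We first show that
$$\operatorname{Var}\zeta(x-\hat S)\le C/(1+x),\qquad x\ge0.\tag{6.7}$$
We may assume $x\ge16$. Let $r=\lfloor x/8\rfloor$, and let $\Sigma_i$ be partial sums of independent copies of $\hat S$. The renewal equation gives
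$$\zeta(y)-\mathbb E\zeta(y-\hat S)=\mathbf 1\{y\ge0\}\,\mathbb E(\hat S-y)^+/\hat m ,$$
which is at most $1$, and at most $Cy^{-2}$ for $y>0$. A third-moment bound gives $\mathbb P(\Sigma_r>x/4)\le Cx^{-3/2}$. Iterating the identity, we find for $y\ge x/2$ that
$$|\zeta(y)-\mathbb E\zeta(y-\Sigma_{r-1})|\le Cr\,(x^{-2}+x^{-3/2})\le Cx^{-1/2}.$$
So $\zeta(x-\hat S_1)$ is within $Cx^{-1/2}$ in $L^2$ of $\mathbb E[\zeta(x-\Sigma_r)\mid\hat S_1]$. The centered projections of $\zeta(x-\Sigma_r)$ on the $r$ summands are orthogonal and identically distributed. Each therefore has variance at most $C/r$, which proves (6.7).

By (6.7) and the quota, each $W^\zeta(s)$ is a martingale sum with predictable variation at most $CN\log(2T)$.

For $s<s'$, the variation of $W^\zeta(s')-W^\zeta(s)$ is also at most
$$C\sum_j\Big(\int U\big((s,s']-\tau_j-x\big)F(dx)+s'-s\Big)\le CTN(s'-s+h).$$
Here we used that an interval of length $s'-s$ contains at most $4n(s'-s+2h)$ passes, and that $U(T\ell)\le CT\ell$.

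Now let $s,s'$ lie in the closure of one window. If $\ell\le2$, take the geometric mean of the two bounds. Otherwise $h=\ell$, and we use the first. With $\chi=\sqrt N\,(T\log2T)^{1/4}$, both cases give
$$\|W^\zeta(s)\|_{16}\le C\chi,\qquad\|W^\zeta(s')-W^\zeta(s)\|_{16}\le C\chi\Big(\frac{s'-s+h}\ell\Big)^{1/4}.$$
The additive constant in the martingale inequality is absorbed because $Nh/\ell=q/4\ge\frac14$.

Dyadic chaining over the frame endpoints of a window costs $C\chi\sum_i2^{i/16-i/4}\le C\chi$ in $L^{16}$. Each frame has $\nu=\lceil8h/\varepsilon\rceil$ sites, so passing to all sites of the window costs at most $C\chi\nu^{1/16}$.

We have $\nu\le1+2q/(n\varepsilon)\le CT^2$. Indeed, if $h<1$ then $T\ge B^{3/2}/(2n\varepsilon^2)$, while if $h\ge1$ then $T\ge2\sqrt B/\varepsilon$. Taking the maximum over the $T$ windows gives
$$\mathbb E\max|W^\zeta|\le C\chi T^{3/16}\le C\sqrt{TN}.$$

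**The tokens still out.** Fix $w$, let $s_1$ be the end of window $w$, and write $M=M^{(w)}$. For a site $u_0\ge s_1$, put
$$\Phi(u)=q\sum_{i\ge0}\bar F(u-s_1+ih),\qquad v=\Phi(u_0),\qquad\beta=q\bar F(u_0-s_1)\le v.$$
We claim that
$$\sup_{u\ge u_0}|M(u)|\le3\beta+Y'\quad\text{with}\quad\mathbb E(Y')^2\le Cv.\tag{6.8}$$

On $[u_0,\infty)$, $M$ is a nonincreasing count minus its nonincreasing compensator, and the compensator is at most $v$. If $v\le1$, the supremum is at most the count at $u_0$ plus $v$, and (6.8) follows.

Suppose $v>1$, and put $\beta'=\max(\beta,1)$. By the quota, the compensator drops over $(u,u']$ by at most
$$\Phi(u)-\Phi(u'+h)\le\Phi(u)-\Phi(u')+\beta.$$
Also $\Phi$ drops by at most $\beta$ between adjacent sites. So we can choose sites $u_0<u_1<\dots<u_r=\infty$, with $r\le2v/\beta'$, such that the compensator drops by at most $3\beta'$ on each step.

Then $\|M(u_i)-M(u_j)\|_4\le C\sqrt{\beta'|i-j|}$ and $M(\infty)=0$. Dyadic chaining gives $\|\max_i|M(u_i)|\|_4\le C\sqrt v$. Monotonicity between grid points gives $\sup|M|\le3\max_i|M(u_i)|+3\beta'$, which proves (6.8).

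Apply (6.8) with $u_0=s_1+(i-1)\ell$ for $i=1,2,4,\dots$, the $i$-th application covering windows $w+i,\dots,w+2i-1$. For $i=1$, we have $\beta\le q$ and $v\le CN$. For $i\ge2$, the moment assumption gives $\beta\le Cq(i\ell)^{-p}$ and $v\le CNi^{1-p}\ell^{-p}$. In all cases
$$\omega_{2i-1}\beta\le Cq,\qquad\omega_{2i-1}^2v\le CNi^{3+2\eta-p}.$$
The last bound is summable over dyadic $i$. So, for a suitable $C_0$, we have $\mathbb E[((Y_w-C_0q)^+)^2]\le CN$. Summing over the $T$ windows gives $\mathbb E(\max_wY_w-C_0q)^+\le C\sqrt{TN}$, which completes the proof. ∎
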